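\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation*}{Notation}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
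\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\FM}{FM}

\begin{document}
\title{Cusps of the K\"ahler moduli of a $K3$ surface over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(S,\alpha)$ be a twisted $K3$ surface over a field $k$ of any characteristic, not necessarily algebraically closed or perfect. We show that the $0$-dimensional cusps of its K\"ahler moduli classify the twisted $K3$ orbifolds derived equivalent to it over $k$. For $k=\C$ this is a theorem of Ma. The orbifold points are of type $A$ and can be read off from the Galois action on the Mukai lattice. They cannot be avoided over $\Q$ or $\R$. The result also applies to the $K3$ categories of cubic fourfolds.
\end{abstract}

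\section{Introduction}

Let $(S,\alpha)$ be a twisted $K3$ surface. Over the complex numbers, Ma \cite{Ma} attached to it an orthogonal modular variety $\mathcal K(S,\alpha)$, the K\"ahler moduli, and showed that its $0$-dimensional cusps classify the twisted Fourier-Mukai (FM) partners of $(S,\alpha)$. For non-trivial $\alpha$ his theorem involves a condition on orientations, which Reinecke \cite{Re} later proved to be automatic. Ma's correspondence is built from the period map. In this paper we establish the correspondence over an arbitrary field $k$.

The statement has to change, because some cusps come from no twisted $K3$ surface over $k$. By a \emph{twisted $K3$ orbifold} we mean a $K3$ surface $S'$ over $k$ with a class $\beta\in\Br(k(S'))$ which becomes unramified over the separable closure $k_s$, and whose ramification curve is negative definite. Its derived category $D^b(S',\beta)$ is defined by an order of class $\beta$ on the surface obtained by contracting this curve (Sect.\,\ref{sec2}). The twisted $K3$ surfaces are the orbifolds with empty ramification curve.

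Let $L$ be the numerical Grothendieck group of $(S,\alpha)$ over $\bar k$, with the Mukai pairing, and let $N\subset L$ be its Galois-invariant part. The Galois-invariant stability conditions have a distinguished connected component $\Sigma$. Following the construction of Bridgeland \cite{Br} and Hartmann \cite{Ha}, we let $\Gamma\subset O(N)$ be the image of the $k$-linear autoequivalences preserving $\Sigma$, and put $\mathcal K(S,\alpha)=\Gamma\backslash\Omega_N^+$. For $k=\C$ this is Ma's variety. The \emph{divisibility} of a primitive isotropic vector $v\in N$ is the greatest common divisor of its pairings with the objects defined over $k$. We also put
\[
L_v:=L\cap(\Q v+N_\Q^{\perp}).
\]

\begin{theorem}[Theorem \ref{general}]\label{main}
Let $(S,\alpha)$ be a twisted $K3$ surface over an arbitrary field $k$. Then $\Gamma$ has finite index in $O(N)$. Let $\mathcal C^d(S,\alpha)$ be the set of $0$-dimensional cusps of $\mathcal K(S,\alpha)$ of divisibility $d$. Let $\FM^d(S,\alpha)$ be the set of $k$-isomorphism classes of twisted $K3$ orbifolds $(S',\beta)$ such that $D^b(S',\beta)\simeq D^b(S,\alpha)$ over $k$ and $\beta$ has index $d$. There is a canonical bijection
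\[
\mathcal C^d(S,\alpha)\simeq \FM^d(S,\alpha).
\]
Over $k_s$, the ramification curve of the partner attached to $[v]$ has the Dynkin diagram of the root system of $L_v/\Z v$, and this diagram is a union of diagrams of type $A$.
\end{theorem}

\begin{corollary}
The untwisted $K3$ surfaces derived equivalent to $(S,\alpha)$ over $k$ correspond bijectively to the cusps of divisibility $1$, and the twisted $K3$ surfaces to the cusps $[v]$ for which $L_v$ has no root. If the Galois group acts trivially on $\Pic(S_{k_s})$, then every cusp corresponds to a twisted $K3$ surface.
\end{corollary}

Since period and index agree on surfaces over algebraically closed fields, Ma's theorem thus holds as it stands over every algebraically closed field. This includes supersingular surfaces and Brauer classes of order divisible by the characteristic. Over other fields the orbifolds do occur.

\begin{proposition}[Sect.\,\ref{sec5}]
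$(1)$ There is a $K3$ surface of degree $8$ over $\Q$ whose K\"ahler moduli has more $0$-dimensional cusps than there are twisted $K3$ surfaces derived equivalent to it.

$(2)$ There is a smooth real cubic fourfold whose $K3$ category is equivalent over $\R$ to that of a twisted $K3$ orbifold, but not to that of any twisted $K3$ surface.
\end{proposition}

Over algebraically closed fields of positive characteristic, FM partners were studied by Lieblich-Olsson \cite{LO}, Bragg \cite{Bra} and Bragg-Yang \cite{BY}, and Srivastava-Tirabassi \cite{ST} counted the tame twisted partners of ordinary $K3$ surfaces. For non-closed fields see \cite{HT}, \cite{ADPZ}.

Our proof of the bijectivity uses no Torelli theorem. We take the image of a generic point of a partner and consider its stable factors. At most one of them is not spherical, as observed in \cite{HMS} and exploited in \cite{BB}, \cite{Ou}. The main step is to show that this factor remembers both the function field and the Brauer class (Proposition \ref{key}).

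The orbifolds appear because an invariant stability condition may be forced to lie on a wall. The affine Dynkin diagrams and perverse sheaves attached to such walls go back to Onishi-Yoshioka \cite{OY} and Yoshioka \cite{Yo2}. Singular points forced by a Brauer class over a non-closed residue field also occur in the work of Chan-Ingalls \cite{CI}.

We do not settle the following question, and Theorem \ref{main} does not depend on it. Over $\C$ it is a part of Bridgeland's conjecture; see \cite{BB}, \cite{Ou}, \cite{FLL}.

\begin{question}
Is $\Sigma$ preserved by every $k$-linear autoequivalence?
\end{question}

Sect.\,\ref{sec2} treats twisted $K3$ orbifolds. In Sect.\,\ref{sec3} we define the K\"ahler moduli and study stable factors of generic points. Theorem \ref{main} is proved in Sect.\,\ref{sec4}, for a wider class of $K3$ categories. Sect.\,\ref{sec5} contains the examples.

\begin{notation*}
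We fix an algebraically closed field $\K\supset k$ of transcendence degree $2^{\aleph_0}$ and put $G=\Aut(\K/k)$. Triangulated categories are idempotent complete and dg enhanced, and functors are dg functors. By the uniqueness of enhancements \cite{CNS}, this does not change the sets $\FM^d(S,\alpha)$. The Mukai pairing is $-\chi$, a \emph{root} is a vector of square $-2$, and $I(N)$ is the set of primitive isotropic vectors of $N$. We write $h(E)=\dim\Ext^1(E,E)$.
\end{notation*}

\section{Twisted $K3$ orbifolds}\label{sec2}

\subsection{Ramification along a negative definite curve}

Let $S'$ be a $K3$ surface over $k$, and let $C\subset S'$ be a reduced curve whose geometric components span a negative definite lattice. These components are $(-2)$-curves. They are defined over $k_s$ because $\Pic(S'_{k_s})=\Pic(S'_{\bar k})$. Let $\pi:S'\to X$ be the contraction of $C$, and let $j:U=S'\setminus C\to X$ be the inclusion. Let $\beta\in\Br(U)$ be a class whose pullback to $U_{k_s}$ extends to $S'_{k_s}$.

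For a singular point $P\in X(k_s)$, let $\widetilde X_P$ and $U_P$ be the pullbacks of $S'$ and $U$ to the henselization of $X_{k_s}$ at $P$. Then $\Pic(\widetilde X_P)$ is the weight lattice of the singularity, and $\Pic(U_P)$ is its discriminant group \cite{Li}.

The class $\beta$ is trivial on $\widetilde X_P$. Indeed, a twisted line bundle exists on the exceptional curve, lifts to all its thickenings, and algebraizes by Grothendieck's existence theorem and Artin approximation. So the set $T_P$ of isomorphism classes of $\beta$-twisted line bundles on $U_P$ is a torsor under $\Pic(U_P)$. The stabilizer $G_P\subset\Gal(k_s/k)$ of $P$ acts on it.

\begin{lemma}\label{ramification}
The class $\beta$ ramifies along the image in $S'$ of every exceptional curve over $P$ if and only if $P$ is of type $A$ and $G_P$ acts transitively on $T_P$.
\end{lemma}

\begin{proof}
Let $C_i$ be an exceptional curve over $P$, with stabilizer $G_i$. For a divisor $D$ on $U_P$, let $\nu_i(D)\in\Q$ be the coefficient of $C_i$ in its numerical pullback. This induces $\nu_i:\Pic(U_P)\to\Q/\Z$, which up to sign is the pairing with the $i$-th fundamental weight. Fix $M\in T_P$. We claim that
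\begin{equation}\label{residue}
\beta\text{ is unramified along }C_i\iff \nu_i(gM-M)=0\text{ for all }g\in G_i .
\end{equation}
The left side depends only on the henselization at the generic point of the curve. So we may replace $k$ by $k_s^{G_i}$ and then $X$ by its henselization at $P$. Choose isomorphisms $u_g:gM\to M$ at the generic point, with divisors $D_g$. The cocycle $f_{g,g'}=u_g\,g(u_{g'})\,u_{gg'}^{-1}$ represents $\beta^{\pm1}$, and
\[
{\rm ord}_{C_i}f_{g,g'}=\nu_i(D_g)+\nu_i(D_{g'})-\nu_i(D_{gg'}).
\]
Hence the Witt residue of $\beta$ is the pullback of the character $g\mapsto\pm\nu_i(gM-M)$ to the absolute Galois group of $k(C_i)$, which surjects onto $G_i$. A class split by an unramified extension is unramified exactly when its Witt residue vanishes (\cite{CS}, \S1.4). This proves (\ref{residue}).

In types $D$ and $E$ the highest root is a fundamental weight. Thus some $\nu_i$ vanishes, and $\beta$ is unramified along that $C_i$.

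In type $A_{n-1}$, number the chain as $C_1,\dots,C_{n-1}$. Then $\Pic(U_P)=\Z/n$, and $\ker\nu_i$ has order $\gcd(i,n)$. Let $G'\subset G_P$ be the subgroup of index $\le2$ fixing the chain. We have $G_i=G'$ if $i\ne n/2$, and $G_{n/2}=G_P$. If $\beta$ is unramified along $C_i$, then by (\ref{residue}) the orbit $G_PM$ has at most $n/2$ elements when $i=n/2$, and at most $2n/3$ otherwise. So $G_P$ is not transitive.

Conversely, let $\beta$ ramify along every $C_i$. The group $G'$ acts on $T_P$ through a group of translations, say of order $m$. If $m=n$ we are done. Otherwise this group is $\ker\nu_m$, so (\ref{residue}) gives $G_mM\neq G'M$. Then $m=n/2$, and $G_PM$ contains both orbits of $G'$.
\end{proof}

\subsection{The derived category}

Let $P$ be of type $A_{n-1}$, and trivialize $\beta$ on $\widetilde X_P$. Put $\cM_0=\cO$, and for $0<i<n$ let $\cM_i$ be the line bundle with $\cM_i\cdot C_l=\delta_{il}$. We use the McKay correspondence (\cite{AV}, \cite{VdB}) in the following form. It holds in every characteristic, the singularity being the toric singularity $\mathbb A^2/\mu_n$.
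\begin{itemize}
\item[(M)] The bundle $\bigoplus\cM_i$ is tilting. Restriction is an equivalence from the category of direct sums of the $\cM_i$ to the category of vector bundles on $U_P$.
\end{itemize}

\begin{lemma}\label{mckay}
Suppose that all singular points are of type $A$. Let $V\ne0$ be a $\beta$-twisted vector bundle on $U$ such that, for each $P$, every element of $T_P$ is a summand of $V|_{U_P}$. Put $\cA=j_*\mathcal End(V)$.

$(1)$ The category ${\rm Coh}(X,\cA)$ does not depend on $V$, up to Morita equivalence.

$(2)$ The Morita equivalence on $U$ extends to $D^b(S'_{k_s},\beta)\simeq D^b(X_{k_s},\cA)$. The simple modules at $P$ are the images $F_i$ of $\cO_{C_i}(-1)[1]$, $0<i<n$, and one further module $F_0$. For $y$ over $P$, the image of $\cO_y$ is a module with composition factors $F_0,\dots,F_{n-1}$ and socle $F_0$.
\end{lemma}

\begin{proof}
Two such bundles $V,V'$ have the same indecomposable summands on each $U_P$. So $j_*\mathcal Hom(V,V')$ is locally a progenerator, which gives (1).

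By (M) and \'etale gluing, $V_{k_s}$ extends to a twisted bundle $\cM$ which on $\widetilde X_P$ is a sum of the $\cM_i$, all of them occurring. Then $\pi_*\mathcal End(\cM)=\cA_{k_s}$, and $R\pi_*\mathcal Hom(\cM,-)$ is an equivalence, since this holds \'etale locally on $X$. The other assertions follow because $R\Hom(\cM_l,\cO_{C_i}(-1)[1])$ and $R\Hom(\cM_l,\cO_y)$ lie in degree $0$ and have dimensions $\delta_{il}$ and $1$, while $\Hom(\cO_{C_i}(-1)[1],\cO_y)=0$.
\end{proof}

\begin{definition}
The pair $(S',\beta)$ is a \emph{twisted $K3$ orbifold} if $\beta$ ramifies along every component of $C$. By Lemma \ref{ramification} and (M), every non-zero twisted vector bundle $V$ on $U$ then satisfies the assumptions of Lemma \ref{mckay}. We put $D^b(S',\beta):=D^b(X,\cA)$.
\end{definition}

By purity for the Brauer group, this agrees with the definition in the introduction. Birational $K3$ surfaces are isomorphic, so a twisted $K3$ orbifold is determined by the field $k(S')$ together with the class $\beta$.

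\section{Stability conditions and the K\"ahler moduli}\label{sec3}

\subsection{Preliminaries on stability conditions}

Let $(Y,\gamma)$ be a twisted $K3$ surface over $\K$ with numerical Grothendieck group $L$. A twisted Chern character identifies $L_\Q$ with $\Q\oplus\Pic(Y)_\Q\oplus\Q$, and skyscraper sheaves have class $v_0=(0,0,1)$. Let $\cP_0\subset L_\C$ be the set of vectors $\Omega$ whose real and imaginary parts span a positive plane orthogonal to no root. We consider stability conditions $\sigma=(Z,\cP)$ with $Z=(\Omega,-)$ and $\Omega\in\cP_0$. Such a $\sigma$ is \emph{geometric} if all $\cO_y$ are stable of the same phase. We need the following results of Bridgeland \cite{Br}, extended to twisted surfaces in \cite{HMS}, and of Yoshioka \cite{Yo1}.

\begin{itemize}
\item[(B1)] Up to the action of $\widetilde{GL}{}_2^+(\R)$, the geometric stability conditions are the conditions $\sigma_{B,\omega}$ with $\Omega=e^{B+i\omega}$ and $\omega$ ample. Their hearts are tilts of ${\rm Coh}(Y,\gamma)$ containing the torsion sheaves. They depend continuously on $(B,\omega)$ and exist whenever $\omega^2>2$. If $\sigma_{B,\omega}$ exists, so does $\sigma_{B,t\omega}$ for $t\ge1$.
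\item[(B2)] The component $\Stab^\dagger$ containing them is a covering space of a component $\cP_0^+$ of $\cP_0$. The autoequivalences which preserve $\Stab^\dagger$ and act trivially on $L$ are transitive on the fibres.
\item[(B3)] For $\sigma$ in a compact set, only finitely many classes occur as stable factors of semistable objects of a given class $v$. They define the walls for $v$. For $\sigma'$ near $\sigma$, an object of $\cP(\phi)$ of class $v$ is $\sigma'$-stable if its proper quotients in $\cP(\phi)$ have larger $\sigma'$-phase.
\item[(B4)] Let $v$ be primitive isotropic of positive rank. For a generic polarization, the moduli space of stable twisted sheaves of class $v$ is a twisted $K3$ surface, and the universal sheaf induces an equivalence. These sheaves are $\sigma$-stable of the same phase for some geometric $\sigma$.
\end{itemize}

The references work over $\C$. The proofs of (B1)--(B3) depend on the ground field only through Serre duality, Riemann-Roch, the Hodge index theorem and the existence of semistable twisted sheaves; compare \cite{MYY}. In characteristic $p$ the existence follows by specialization. A class of rank $r>0$ determines a lift of $\gamma$ to $H^2(Y,\mu_r)$ and deforms along with it, and $Y$ lifts to characteristic $0$ together with this lift and a polarization (\cite{Bra}, Theorem 1.1). For (B4) in characteristic $p$, also in families, see \cite{BY}, \S5.

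The next lemma is a form of Mukai's lemma (cf.\ \cite{HMS}, \S2).

\begin{lemma}\label{mukai}
$(1)$ Let $R\to E\to Q\stackrel{e}{\to}R[1]$ be a triangle with $\Hom(R,Q)=0$. Let $c$ be the codimension in $\Ext^1(Q,R)$ of the orbit of $e$ under $\Aut R\times\Aut Q$. Then $h(E)\ge h(R)+h(Q)+2c$.

$(2)$ If $h(E)\le2$, then at most one stable factor of $E$, counted with multiplicity, is not spherical, and such a factor has $h=2$.
\end{lemma}

\begin{proof}
(1) Filter $R\End(E)$ with graded pieces $R\Hom(Q,R)$, $R\End(R)\oplus R\End(Q)$ and $R\Hom(R,Q)$. We have $\Hom(R,Q)=0=\Ext^2(Q,R)$. So the graded pieces of $\Ext^1(E,E)$ are the cokernel of $\End R\oplus\End Q\to\Ext^1(Q,R)$, the space $\Ext^1(R,R)\oplus\Ext^1(Q,Q)$, and the Serre dual of that cokernel. The first map is the differential of the orbit map, so its cokernel has dimension at least $c$.

(2) An object with two non-isomorphic stable factors sits in a triangle as in (1) which divides its factors between non-zero objects $R$ and $Q$. To see this, use the Harder-Narasimhan filtration or, for a semistable object, the maximal subobject built from one stable subobject. So we may assume that $E$ has $m$ factors, all isomorphic to a non-spherical $A$. Then $h(E)=m^2[A]^2+2\dim\End E\ge2$, and equality forces $m=1$ and $[A]^2=0$.
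\end{proof}

\begin{proposition}[\cite{BM1}, \cite{MYY}]\label{moduli}
Let $v\in L$ be primitive isotropic, and let $\sigma\in\Stab^\dagger$ lie on no wall for $v$. There is an equivalence from the derived category of a twisted $K3$ surface which takes the skyscraper sheaves to $\sigma$-stable objects $E_y$ of class $v$ and of one phase.
\end{proposition}

\begin{proof}
We include the argument, to show that the characteristic plays no role. For $v$ of non-zero rank, (B4) gives the assertion in one chamber. We pass from a chamber containing $\sigma_+$ to an adjacent one containing $\sigma_-$, through a very general point $\sigma_0$ of a wall. The $\sigma_0$-stable objects with the phase of the $E_y$ have classes in a lattice $H$ of rank $2$, and non-isomorphic ones have non-negative pairing. We may assume that some $E_y$ is not $\sigma_0$-stable. Write $T_F$ for the twist by a spherical object $F$.

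Suppose that $H$ is degenerate. Its roots form two classes modulo $v$. So there are exactly two spherical stable objects $F_1,F_2$ of this phase, and $v=[F_1]+[F_2]$. With a suitable numbering, the strictly semistable $E_y$ are extensions $F_1\to E_y\to F_2$. Then $T_{F_1}E_y$ is a non-split extension in the opposite order, which is $\sigma_-$-stable. The other $E_y$ are orthogonal to $F_1$. So we compose the equivalence with $T_{F_1}$.

Otherwise $H$ is isotropic and hyperbolic, and has at most one pair of roots. By Lemma \ref{mukai}, a strictly semistable $E_y$ has one isotropic factor $A$ and $m>0$ factors equal to the unique spherical stable object $F$ of this phase. From $v^2=[A]^2=0$ we get $\chi(F,E_y)=m$, so every $E_y$ is of this form. If $F$ has smaller $\sigma_+$-phase than $E_y$, then $F^m\subset E_y$ and $T_FE_y=A$. Thus $T_F^2E_y$ is an extension $A\to T_F^2E_y\to F^m$ with socle $A$, which is $\sigma_-$-stable. In the opposite case we use $T_F^{-2}$.

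If $v$ has rank $0$, first replace $Y$ by the surface attached to an isotropic vector $v'$ of positive rank with $(v,v')\ne0$.
\end{proof}

\subsection{The K\"ahler moduli}\label{kahler}

Let $\cD$ be a smooth proper $k$-linear category with $\cD_\K\simeq D^b(Y,\gamma)$. Every object of $\cD_\K$ specializes to one over $\bar k$. So $G$ acts on $L$ through a finite quotient of $\Gal(k_s/k)$. Put $N=L^G$. From now on we assume that $G$ has a fixed point in $\Stab^\dagger$, and we choose a connected component $\Sigma$ of the fixed locus.

For $\cD=D^b(S,\alpha)$ there is a canonical choice. The $\sigma_{B,\omega}$ with $e^{B+i\omega}\in N_\C$ are fixed by $G$, and by (B1) they form a non-empty connected set. We take the component containing them.

The lattice $N$ contains a positive plane, so $N^\perp$ is negative definite. By uniqueness of path lifting, $\Sigma$ is a component of the preimage of the connected manifold $\cP_0^+\cap N_\C$, and covers it. For the same reason $\Aut(\K/k_s)$ acts trivially on $\Stab^\dagger$.

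\begin{definition}
Let $\Gamma\subset O(N)$ be the image of the group of $k$-linear autoequivalences of $\cD$ preserving $\Sigma$. Let $\Omega_N^+$ be the domain of positive planes in $N_\R$, oriented by $\cP_0^+$. We put $\mathcal K(\cD)=\Gamma\backslash\Omega_N^+$.
\end{definition}

Over $\C$, the autoequivalences preserving $\Stab^\dagger$ induce exactly the orientation-preserving Hodge isometries (\cite{Ha}; \cite{BM2}, Theorem 2.12). So we recover the group used in \cite{Ma}. The next result is a derived analogue of the finiteness theorem for automorphism groups in \cite{BLL}.

\begin{proposition}\label{arithmetic}
The group $\Gamma$ has finite index in $O(N)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\Gamma_L\subset O(L)$ be the image of the autoequivalences of $\cD_\K$ preserving $\Stab^\dagger$. We show that it has finite index.

The line bundles on $Y$ give a lattice in the unipotent radical of the stabilizer of $\R v_0$. By Proposition \ref{moduli} the same holds for every rational isotropic line. So the Zariski closure of $\Gamma_L$ contains $SO(L_\R)$. By \cite{BeM}, a discrete Zariski dense subgroup of a semisimple group of real rank $\ge2$ is a lattice if it contains an irreducible lattice in the unipotent radical of a proper parabolic subgroup. Here irreducible means meeting every proper normal subgroup trivially. This settles the case where $\Pic Y$ has rank $\ge3$, or is anisotropic of rank $2$.

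In the remaining cases $\Pic Y$ has rank $\le2$ and $O(\Pic Y)$ is finite. Then $\Gamma_L$ contains a subgroup of finite index of the stabilizer $\Pi\subset O(L)$ of $\pm v_0$. In characteristic $p$, the pair $(Y,\gamma)$ lifts with all its line bundles to a discrete valuation ring of characteristic $0$ (\cite{Bra}, \S7). Let $(Y_1,\gamma_1)$ be the geometric generic fibre. In characteristic $0$, put $Y_1=Y$. The two surfaces have the same Picard lattice, hence the same ample cone, and the lattice $L_1$ of $(Y_1,\gamma_1)$ has finite index in $L$.

Let $\Gamma_0\subset O(L)$ be the subgroup of finite index which preserves $L_1$ and the orientation and acts trivially on the discriminant group of $L_1$. Let $g\in\Gamma_0$, and suppose that $v=\pm gv_0$ has positive rank. By Ma's theorem, the twisted moduli space of class $v$ on $Y_1$ is isomorphic to $(Y_1,\gamma_1)$. In characteristic $p$, after a finite extension of the base, this isomorphism extends to the relative moduli space by the Matsusaka-Mumford theorem. It respects the Brauer classes, because the total spaces are regular. So (B4) gives $g\in\Gamma_L\Pi$. If $gv_0$ has rank $0$, we reach the same conclusion after multiplying $g$ on the left by a suitable element of the Zariski dense group $\Gamma_L\cap\Gamma_0$. Thus $\Gamma_0$ lies in finitely many cosets of $\Gamma_L$.

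\emph{Step 2.} Let $F$ be the group of autoequivalences of $\cD_\K$ which act trivially on $L$ and fix one point, hence every point, of $\Stab^\dagger$. They permute the skyscraper sheaves, so $F$ embeds in the group of automorphisms of $Y$ fixing a polarization. Hence $F$ is finite.

The $g\in O(N)$ with $g\oplus{\rm id}_{N^\perp}\in\Gamma_L$ form a subgroup of finite index, which is finitely generated. By (B2) we can lift its generators to autoequivalences preserving $\Sigma$. Let $H$ be the group generated by these lifts and $F$. For $\Phi\in H$ and $s\in G$, the functor ${}^s\Phi\circ\Phi^{-1}$ acts trivially on $L$ and on $\Sigma$, so it lies in $F$.

The kernel of an autoequivalence is simple and rigid, since $H^1(\cO_Y)=H^0(T_Y)=0$. It is therefore an \'etale point of the moduli space of simple kernels, and is defined over a finite separable extension of $k$. So $G$ acts on $H$ through a finite quotient. The map $\Phi\mapsto({}^s\Phi\circ\Phi^{-1})_s$ then takes finitely many values, and $H^G$ has finite index in $H$. The obstruction to descending the kernel to $k$ is a homomorphism $H^G\to\Br(k)$. Its source is finitely generated and its target is torsion, so its kernel has finite index.
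\end{proof}

The shift functor gives $-1\in\Gamma$. So the $0$-dimensional cusps of the Baily-Borel compactification of $\mathcal K(\cD)$ form the finite set $\Gamma\backslash I(N)$.

\subsection{Stable factors of generic points}

An object of $\cD_\K$ is \emph{simple} if it has only scalar endomorphisms and no negative self-extensions. The simple objects form a $\mathbb G_m$-gerbe over an algebraic space $\Spl$, locally of finite type over $k$, with tangent spaces $\Ext^1(E,E)$ \cite{TV}. For a simple object $E$, let $k(E)\subset\K$ be the residue field of the corresponding point, and let $\beta(E)\in\Br(k(E))$ be the class of the gerbe. Then $E$ is defined over a separably closed field $F\supset k$ if and only if $k(E)\subset F$. The stabilizer of its isomorphism class is $G_E=\Aut(\K/k(E))$.

We call $E$ a \emph{generic point} if it is simple, $h(E)=2$, and $k(E)$ is a regular extension of $k$ of transcendence degree $2$. In this case $G_E$ surjects onto $\Gal(k_s/k)$, so $[E]\in N$.

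An equivalence $\Phi:D^b(S',\beta)\to\cD$ gives a morphism $U\to\Spl$, $y\mapsto\Phi(\cO_y)$. It is injective and identifies deformation functors, so it is an open immersion. We fix the sign of $\beta(E)$ so that the gerbe restricts to $\beta$. If $y\in U(\K)$ lies over the generic point of $U$, then $E=\Phi(\cO_y)$ is a generic point with $(k(E),\beta(E))\simeq(k(S'),\beta)$.

\begin{lemma}\label{rigid}
If all stable factors of $E$ are spherical, then $E$ is defined over a separably closed field of transcendence degree at most $h(E)/2$ over $k$. If moreover $h(E)=0$, then $E$ is defined over $k_s$.
\end{lemma}

\begin{proof}
A spherical object is an \'etale point of $\Spl$, so it and its direct sums are defined over $k_s$. In the remaining cases take a triangle $R\to E\to Q$ as in the proof of Lemma \ref{mukai}(2). By induction, $R$ and $Q$ are defined over a separably closed field $F$ of transcendence degree at most $(h(R)+h(Q))/2$. The orbit of the extension class has codimension $c$, so it meets an affine subspace of dimension $c$ defined over $F$. A point of the intersection is defined over an extension of $F$ of transcendence degree at most $c$, and over $F$ itself if $c=0$. Now apply Lemma \ref{mukai}(1).
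\end{proof}

\begin{proposition}\label{key}
Let $E$ be a generic point and $\sigma\in\Sigma$. Then $E$ has exactly one non-spherical stable factor $A$. It is a generic point of isotropic class, and
\[
k(A)=k(E),\qquad \beta(A)=\beta(E).
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{rigid} and \ref{mukai}, the factor $A$ exists, is unique and has $h(A)=2$. Let $\phi$ be its phase. Let $R$ consist of the Harder-Narasimhan factors of $E$ of phase $>\phi$, together with the maximal subobject of the factor of phase $\phi$ which has only spherical factors. We obtain canonical triangles
\[
R\to E\to E',\qquad A\to E'\to R',
\]
with $\Hom(R,E'[i])=\Hom(A,R'[i])=0$ for $i\le0$. By Lemma \ref{mukai}(1), $h(R)=h(R')=0$ and both extension classes have open orbits. By Lemma \ref{rigid}, $R$ and $R'$ are defined over $k_s$.

Let $F\supset k$ be separably closed. We have $\Hom(R,E)=\End R$ and $\Hom(E',R')=\End R'$. So $E'$ is the cone of a general morphism $R\to E$, and $A[1]$ is the cone of a general morphism $E'\to R'$. As $F$ is infinite, $A$ is defined over $F$ if $E$ is. The converse holds because $E'$ and $E$ are general extensions. Thus $k(E)$ and $k(A)$ have the same separable closure $F_0$.

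Since $\sigma$ is invariant, $G_E$ fixes the isomorphism classes of $A$, $R$ and $R'$. Since $G_E$ surjects onto $\Gal(k_s/k)$, the whole of $G$ fixes those of $R$ and $R'$. An open orbit is unique, so an element fixing $A$ also fixes $E'$ and $E$. Hence $G_A=G_E$. Taking invariants in $F_0$ gives $k(A)=k(E)$.

Finally choose the two triangles over $F_0$. For $g\in\Gal(F_0/k(E))$, the vanishings above show that an isomorphism $gE\to E$ induces unique compatible isomorphisms $gE'\to E'$ and $gA\to A$. This assignment is $F_0$-linear and respects composition. So $\beta(E)$ and $\beta(A)$ are represented by the same cocycle.
\end{proof}

\section{Fourier-Mukai partners and $0$-dimensional cusps}\label{sec4}

We call $\sigma\in\Sigma$ \emph{general} if $Z(u)/Z(u')\notin\R\cup\{\infty\}$ for all linearly independent $u,u'\in N$. Such $\sigma$ are dense in $\Sigma$. Since $Z$ vanishes on $N^\perp$, a general $\sigma$ satisfies
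\begin{equation}\label{Lv}
L_v=\{u\in L\mid Z(u)\in\R Z(v)\}\qquad\text{for } v\in I(N).
\end{equation}
The lattice $L_v$ is negative semi-definite with radical $\Z v$. We begin by constructing a partner from $v$.

\begin{proposition}\label{construction}
Let $v\in I(N)$, let $\sigma\in\Sigma$ be general, and let $\phi$ be a phase of $Z(v)$. There exist a twisted $K3$ orbifold $(S',\beta)$ and a $k$-linear equivalence $\Phi:D^b(S',\beta)\to\cD$ with the following properties.

$(1)$ $\Phi$ identifies the simple $\cA_\K$-modules with the $\sigma$-stable objects of phase $\phi$. The non-spherical ones are the points of $U$ and have class $v$.

$(2)$ The components of $C_{k_s}$ form a base of the root system of $L_v/\Z v$. Up to sign, each root of $L_v$ is a sum of classes of simple modules at one singular point.
\end{proposition}

\begin{proof}
\emph{Step 1: the stable objects.} Choose $\sigma'\in\Stab^\dagger$ close to $\sigma$ and on no wall for $v$. By Proposition \ref{moduli} we may write $\cD_\K=D^b(Y,\gamma)$ in such a way that $\sigma'$ is geometric and $v=v_0$. The open subspace $Y\subset\Spl_\K$ consists of all $\sigma'$-stable objects of this class and phase, since any other would be orthogonal to every $\cO_y$. It is therefore preserved by $\Aut(\K/k_s)$. So $Y$, $\gamma$ and the equivalence are defined over $k_s$.

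Normalize $\sigma$ so that $\phi=1$ and $\Omega=e^{B+i\omega}$. As $\sigma$ is a limit of geometric stability conditions, $\omega$ is nef and every $\cO_y$ lies in $\cP(1)$.

Let $F\in\cP(1)$ be stable. By (\ref{Lv}) we have $[F]\in L_v$, so $\chi(F,\cO_y)=0$. Hence $F$ is a subobject or a quotient of $\cO_y$ for every $y$ in its support. If $F\not\simeq\cO_y$, then $|Z(F)|<|Z(v)|$, so $[F]\notin\Z v$ and $F$ is spherical. There are finitely many such $F$, because they are determined by their classes.

Form the graph whose vertices are these spherical objects, with $\dim\Ext^1$ edges between distinct vertices. Each vertex is a factor of some $\cO_y$. The factors of this $\cO_y$ span a connected subgraph, since $\cO_y$ is indecomposable. They fill a whole component, since $v$ is orthogonal to every vertex. So each component is an affine Dynkin diagram with null root $v$.

The sum of the classes in a $G$-orbit of vertices lies in $N\cap L_v=\Z v$. Thus the characteristic function of the orbit restricts to a null vector on every component. It follows that each component lies in one orbit and has null root $(1,\dots,1)$. It is therefore a cycle $F_0,\dots,F_{n-1}$ with $\sum[F_i]=v$, on which its stabilizer in $G$ acts transitively.

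\emph{Step 2: the exceptional curves.} The classes $[F_i]$ with $i\ne0$, taken over all cycles, are linearly independent modulo $v$. So we may choose $\sigma'=\sigma_{B',\omega'}$ in such a way that these $F_i$ have $\sigma'$-phase slightly larger than $1$. For $y$ over the generic point of $Y_{k_s}$, the object $\cO_y$ has a non-spherical factor by Lemma \ref{rigid}, and is therefore stable. So no $F_i$ has full support. By (B1), $F_i[-1]$ is a torsion sheaf for $i\ne0$.

Let $C_Y$ be the union of the curves orthogonal to $\omega$. A sheaf supported on $C_Y$ lies in the heart of every $\sigma_{B',\omega'}$, hence in $\cP([0,1])$. Its central charge is real, so its factors have phase $0$ or $1$. Therefore the effective classes $c_1(F_i[-1])$, $i\ne0$, generate the lattice spanned by the components of $C_Y$. By their intersection matrix they form a base of its root system. Being effective, they are the irreducible components $C_i$. Since $F_i[-1]$ is simple, it is a twisted line bundle on $C_i$. As $L_v/\Z v=\omega^\perp\cap\Pic Y$, we obtain (2).

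If $\cO_y$ is strictly semistable, then by $\sigma'$-stability it has a quotient $F_i$ with $i\neq0$. So $\cO_y$ is $\sigma$-stable exactly when $y\notin C_Y$.

Let $P$ be the point to which a chain is contracted. Trivialize $\gamma$ on $\widetilde X_P$ so that $F_i=\cO_{C_i}(-1)[1]$ for $i\ne0$. We claim that
\begin{equation}\label{dual}
R\Hom(\cM_l,F_i)\text{ lies in degree $0$ and has dimension }\delta_{il}.
\end{equation}
This is clear for $i\ne0$. For $i=l=0$ it follows from the composition series of $\cO_y$. For $l\ne0$ and $y\in C_l$, the kernel of $\cO_y\to F_l$ in $\cP(1)$ is $\cO_{C_l}$. Its factors are the $F_i$ with $i\ne l$, and $R\Hom(\cM_l,\cO_{C_l})=0$. This gives the remaining case.

\emph{Step 3: descent.} The open set $Y\setminus C_Y$ of $\sigma$-stable objects is preserved by $G$. It descends to an open subspace $U\subset\Spl$, and the gerbe gives a class $\beta\in\Br(U)$. Birational maps of $K3$ surfaces are isomorphisms, so the descent datum extends to $Y$. We get a $K3$ surface $S'\supset U$ over $k$, and we are in the situation of Sect.\,\ref{sec2}.

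Let $\cV\subset\cD_{k_s}$ consist of the objects $W$ with $\Ext^i(W_\K,F)=0$ for all $i\ne0$ and $F\in\cP(1)$. It is Galois stable. By (M) and (\ref{dual}), it consists of the twisted bundles which on each $\widetilde X_P$ are sums of the $\cM_i$, and the multiplicity of $\cM_i$ in $W$ is $\chi(W,F_i)$. By (M) again, restriction to $U$ is an equivalence from $\cV$ to the twisted bundles on $U_{k_s}$. The restriction functor is defined over $k$, because it is $W\mapsto R\mathcal Hom(W,\mathcal E)^\vee$ for the universal object $\mathcal E$ on $U$.

Take a twisted bundle $V\ne0$ on $U$. Its extension in $\cV$ is Galois invariant, so by Step 1 all $\cM_i$ at $P$ occur with the same multiplicity. Lemma \ref{mckay} now gives $\cD_{k_s}\simeq D^b(X_{k_s},\cA)$. Here $\cV$ corresponds to the locally projective modules, and the stable objects of phase $1$ to the simple modules. In particular $\cV$ generates $\cD_{k_s}$.

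Suppose that $g\in G_P$ takes $\cM_i|_{U_P}$ to $\cM_l|_{U_P}$. Then $\chi(gW,F_l)=\chi(W,F_i)$ for all $W\in\cV$, so $gF_i\simeq F_l$. Hence $G_P$ is transitive on $T_P$, and $(S',\beta)$ is a twisted $K3$ orbifold by Lemma \ref{ramification}.

It remains to descend the equivalence. Let $\cV_k\subset\cD$ consist of the objects whose base change lies in $\cV$. Restriction to $U$ is fully faithful on $\cV_k$. It is also essentially surjective onto the twisted bundles. Indeed, such a bundle extends over a finite separable extension of $k$, and is a summand of the restriction of the pushforward of this extension to $\cD$. So $\cV_k$ is equivalent to the category of locally projective $\cA$-modules.

There are no negative extensions between objects of $\cV_k$, so the inclusion extends to a functor $K^b(\cV_k)\to\cD$. After base change this is the natural functor to $D^b(X_{k_s},\cA)$. It therefore kills the complexes which are acyclic as complexes of $\cA$-modules. The induced functor $\Phi:D^b(X,\cA)\to\cD$ is an equivalence, since it is one over $k_s$.
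\end{proof}

By (1), any $\sigma$-stable generic point $E$ with class in $\Z v$ has class $\pm v$ and satisfies
\begin{equation}\label{recognize}
(k(E),\beta(E))\simeq(k(S'),\beta).
\end{equation}

\begin{lemma}\label{well-defined}
The isomorphism class of $(S',\beta)$ depends only on the cusp $[v]\in\Gamma\backslash I(N)$.
\end{lemma}

\begin{proof}
Autoequivalences preserving $\Sigma$ transport the construction, so it suffices to prove independence of $\sigma$. Join two general points of $\Sigma$ by a path. By (B3), finitely many classes $u$ occur as stable factors for $v$ near the path. Those with $u\notin L_v$ define real hypersurfaces $Z(u)\in\R Z(v)$ in $\Sigma$. We may assume that the path meets them in finitely many points $\tau$, at each of which $H=\{u\in N\mid Z_\tau(u)\in\R Z_\tau(v)\}$ has rank $2$.

Away from these hypersurfaces, a stable generic point of class $v$ remains stable. Otherwise it would become strictly semistable with all factors in $L_v\setminus\Z v$. These would be spherical, contrary to Proposition \ref{key}.

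Let $E_\pm$ be stable generic points of class $v$ on the two sides of $\tau$, with the same $\tau$-phase. By (\ref{recognize}) we have to compare the pairs $(k(E_\pm),\beta(E_\pm))$. If one of $E_\pm$ is $\tau$-stable, it is stable on both sides and we are done.

Otherwise let $A_\pm$ be their non-spherical $\tau$-stable factors. The classes $[A_\pm]\in H$ are isotropic. They are not multiples of $v$, because $|Z_\tau(A_\pm)|<|Z_\tau(v)|$. The kernel of $Z_\tau$ on $H_\R$ is a negative line, so $H$ has at most two isotropic lines. Thus $[A_+]$ and $[A_-]$ are proportional. Both $A_\pm$ remain stable at a general point near $\tau$, so (\ref{recognize}) gives $(k(A_+),\beta(A_+))\simeq(k(A_-),\beta(A_-))$. By Proposition \ref{key} the same holds for $E_\pm$.
\end{proof}

We denote this twisted $K3$ orbifold by $(S_v,\beta_v)$.

\begin{proposition}\label{surjective}
Every twisted $K3$ orbifold $(S',\beta)$ with $D^b(S',\beta)\simeq\cD$ is isomorphic to some $(S_v,\beta_v)$.
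\end{proposition}

\begin{proof}
The equivalence gives a generic point $E$ with $(k(E),\beta(E))\simeq(k(S'),\beta)$. Let $A$ be its non-spherical stable factor for a general $\sigma\in\Sigma$. Then $[A]$ is a multiple of some $v\in I(N)$. Apply Proposition \ref{key} and (\ref{recognize}).
\end{proof}

\begin{proposition}\label{injective}
If $(S_{v_1},\beta_{v_1})\simeq(S_{v_2},\beta_{v_2})$, then $v_2\in\Gamma v_1$.
\end{proposition}

\begin{proof}
Call this orbifold $(S',\beta)$. For $l=1,2$, let $\Phi_l:D^b(S',\beta)\to\cD$ be the equivalence attached to $v_l$ and a general $\sigma_l$, and put $\tau_l=\Phi_l^{-1}\sigma_l$. The $k$-linear autoequivalence $\Phi_2\Phi_1^{-1}$ takes $v_1$ to $v_2$. To see that it preserves $\Sigma$, it suffices to join $\tau_1$ to $\tau_2$ through invariant stability conditions.

Identify $D^b(S',\beta)_\K$ with the derived category of the twisted $K3$ surface $(S'_\K,\beta)$ by Lemma \ref{mckay}. In this proof $L$ and $N$ are the lattices of $D^b(S',\beta)$, and $v$ is the class of a point. Normalize $\tau_l$ so that the simple modules have phase $1$ and $\Omega=e^{B_l+i\omega_l}$.

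Let $\eta$ be ample. For small $\epsilon>0$, deform $\tau_l$ by replacing $\omega_l$ with $\omega_l+\epsilon\eta$. The phases of the $F_i$ with $i\ne0$ become larger than $1$. By Lemma \ref{mckay}(2) and (B3), all $\cO_y$ become stable. So this deformation is $\sigma_{B_l,\omega_l+\epsilon\eta}$, and $\omega_l$ is nef.

For $t\gg0$, consider the path of vectors $e^{B+i\omega}$ along the three segments
\[
(B_1,\omega_1)\to(B_1,t\omega_1)\to(B_2,t\omega_2)\to(B_2,\omega_2).
\]
It lies in $N_\C$, because $e^{B+i\omega}$ is affine in $(B,\omega)$ modulo $v\in N$. We check that it lies in $\cP_0$. Suppose that $Z(\delta)=0$ for a root $\delta$. On the outer segments ${\rm Im}\,Z$ is only rescaled, so $\delta\in L_v$ by (\ref{Lv}). On the middle segment $\omega^2>2$, which forces $\delta$ to have rank $0$. Then $\pm c_1(\delta)$ is effective, hence orthogonal to $\omega_1$ or $\omega_2$, and again $\delta\in L_v$. Now each $Z(F_i)$ is affine in $(B,\omega)$ and is real and negative at the four vertices, hence along the whole path. So $Z(\delta)\ne0$ by Proposition \ref{construction}(2), a contradiction.

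Replacing $\omega_l$ by $\omega_l+\epsilon\eta$ gives a homotopy of this path in $\cP_0$ for small $\epsilon\ge0$. For $\epsilon>0$ the path lifts, by (B1), to a path of geometric stability conditions joining the deformations of $\tau_1$ and $\tau_2$. By (B2), the lift of the original path starting at $\tau_1$ ends at $\tau_2$. This lift is invariant by uniqueness of path lifting.
\end{proof}

Define $\mathcal C^d(\cD)$ and $\FM^d(\cD)$ as in Theorem \ref{main}, with $\cD$ in place of $D^b(S,\alpha)$.

\begin{theorem}\label{general}
Let $\cD$ and $\Sigma$ be as in Sect.\,\ref{kahler}. The assignment $[v]\mapsto(S_v,\beta_v)$ is a bijection
\[
\mathcal C^d(\cD)\simeq\FM^d(\cD)
\]
of finite sets. The geometric components of the ramification curve of $\beta_v$ form a base of the root system of $L_v/\Z v$, which is a sum of root systems of type $A$.
\end{theorem}

\begin{proof}
By Propositions \ref{arithmetic}, \ref{construction}, \ref{surjective}, \ref{injective} and Lemma \ref{well-defined}, only the matching of the numbers $d$ remains. The integers $\chi(W,\cO_y)$, for $W\in D^b(S_v,\beta_v)$ and $y\in U(\K)$, are the ranks of the complexes of $\beta_v$-twisted sheaves on $U$. Their greatest common divisor is the index of $\beta_v$.
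\end{proof}

\section{Cusps which require orbifolds}\label{sec5}

\subsection{Intersections of three quadrics}

\begin{example}
Let $k$ be $\Q$, or $\R$, or $\mathbb F_p$ with $p>5$ and $-10$ a non-square. Let $S\subset\proj^5$ be defined by
\[
\sum_{i=0}^5x_i^2=\sum_{i=0}^5i\,x_i^2=\sum_{i=0}^5i^2x_i^2=0 .
\]
The Vandermonde minors do not vanish, so $S$ is a $K3$ surface. It lies on the quadric cone $-x_1^2+3x_3^2+8x_4^2+15x_5^2=0$ and misses its vertex. The discriminant $-360$ is not a square, so the two rulings are conjugate. They cut out classes $E_1,E_2$ with $E_i^2=0$ and $E_1E_2=4$, whose sum is the hyperplane class $H$.

The roots $\delta_i=(1,E_i,1)$ have the isotropic sum $v=(2,H,2)\in N$, and $\delta_1-\delta_2\in N^\perp$. Hence $\delta_1\in\Q v+N_\Q^\perp$. By Theorem \ref{general}, the partner at the cusp given by the line $\Q v$ has a non-empty ramification curve. So there are more cusps than twisted $K3$ surfaces derived equivalent to $S$. For a generic complex surface of degree $8$, the same vector gives a twisted double plane (\cite{Ma}, \S5).
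\end{example}

\subsection{Cubic fourfolds}

Let $W$ be a smooth cubic fourfold over a subfield $k\subset\C$, and let $\cD_W\subset D^b(W)$ be its Kuznetsov component \cite{Ku}. Define $L$ and $N$ as before. Note that $\K$ is isomorphic to $\C$ as a field.

\begin{corollary}\label{cubic}
The category $\cD_W$ is equivalent over $k$ to the derived category of a twisted $K3$ orbifold if and only if $N$ is isotropic. These orbifolds then correspond bijectively to the $0$-dimensional cusps of $\mathcal K(\cD_W)$.
\end{corollary}

\begin{proof}
The class of a point shows that the condition is necessary. Assume that it holds. The stability conditions of \cite{BLMS} on $(\cD_W)_\K$ are constructed from a line on $W_\K$, and do not depend on the line (\cite{LPZ}, Proposition 2.6). So they are fixed by $G$. By \cite{BLMNPS}, Proposition 33.1 and its proof, a nearby stability condition is geometric for an equivalence of $(\cD_W)_\K$ with a twisted $K3$ surface. Hence Theorem \ref{general} applies.
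\end{proof}

Over $\C$, the category $\cD_W$ comes from a twisted $K3$ surface whenever $W$ contains a plane (\cite{Ku}, \cite{Mo}). This fails over $\R$.

\begin{example}
Let $W$ be defined by $x_0(x_1^2+x_2^2)+x_4Q_1+x_5Q_2=0$, where $Q_1,Q_2$ are very general real quadrics. It is smooth. The section $x_4=x_5=0$ consists of a real plane $P_0$ and two conjugate planes $P_1,P_2$. These cubics depend on $36-18=18$ moduli, so the three planes span the rational Hodge classes in $H^4(W_\C)$.

The Mukai lattice is a unimodular overlattice of $A_2\oplus H^4_{\rm prim}(-1)$ \cite{AT}, and $A_2\subset N$. Let $p_i$ be the projection of $[P_i]$ to $H^4_{\rm prim}(-1)_\Q$. Then $p_i^2=-8/3$ and $p_0+p_1+p_2=0$. There is $a\in A_2^\vee$ with $a^2=2/3$ such that all $\delta_i=p_i+a$ lie in $L$. The vector $v=\delta_1+\delta_2=2a-p_0\in N$ is isotropic, and $r=\delta_1-\delta_2\in N^\perp$ has square $-8$. The square of the hyperplane class and $[P_0]$ span a primitive sublattice of $H^4$ \cite{Vo}. So $N$ has index $3$ in $\Z p_0\oplus A_2^\vee$.

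Let $v'=mp_0+b\in I(N)$. Identify $A_2^\vee$ with the Eisenstein integers, with the form $\frac23|z|^2$. Then $|b|^2=4m^2$. Since $2$ is inert, $b\in2A_2^\vee$. By primitivity $m$ is odd, so $v'\equiv v$ modulo $2N$. Hence
\[
\tfrac12(v'+r)=\delta_1+\tfrac12(v'-v)
\]
is a root of $L_{v'}$. By Corollary \ref{cubic} and Theorem \ref{general}, $\cD_W$ is equivalent over $\R$ to the derived category of a twisted $K3$ orbifold, and every such orbifold has a non-empty ramification curve.
\end{example}

\end{document}
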